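\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Fuk}{\operatorname{Fuk}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\bb}{\mathfrak b}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fE}{\mathfrak E}
\newcommand{\cL}{\mathcal L}
\newcommand{\bL}{\mathbf L}
\newcommand{\eps}{\epsilon}
\newcommand{\tX}{\tilde X}
\newcommand{\tU}{\tilde U}
\newcommand{\tu}{\tilde u}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title[Fukaya categories of blowups and the exceptional divisor]
{Fukaya categories of blowups and multiplication by the exceptional divisor}
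\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Venugopalan, Woodward and Xu showed that branes satisfying Abouzaid's
criterion in a compact rational symplectic manifold, with a point added to
the bulk deformation, satisfy it again in a small blowup at that point once
$n-1$ exceptional branes are adjoined. We give a shorter proof. The
open-closed images of the old branes and of each exceptional brane are
invariant under quantum multiplication by the exceptional divisor, and an
area estimate shows that their spectra are disjoint. The theorem follows by
counting dimensions. The only disks that have to be counted explicitly are the
radial disks in the fibers of $\mathcal O(-1)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the behavior of Abouzaid's generation criterion \cite{Ab}
under a small symplectic blowup at a point. Venugopalan--Woodward--Xu
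\cite{VWX} proved that generators of the Fukaya category downstairs, together
with finitely many branes near the exceptional divisor, give generators
upstairs. We reprove their theorem by locating the eigenvalues of a single
operator on quantum cohomology.

We begin with the statement. Let $(X,\omega)$ be a compact connected rational
symplectic manifold of dimension $2n\ge4$. Let $\cL$ be a finite rational
collection of cleanly intersecting Lagrangians and $\bb$ a bulk deformation,
both disjoint from a point $p$. A set $\fG$ of weakly unobstructed branes
\emph{generates} quantum cohomology if the open-closed map
\[
 OC: HH_\bullet(\Fuk^\flat_{\fG}(X,\bb))\to QH^\bullet(X,\bb)
\]
is onto. Let $\pi:\tX\to X$ be the blowup at $p$ in which a line in the
exceptional divisor $Z\cong\PP^{n-1}$ has area $\eps$, and put
$\tilde\bb=\pi^{-1}(\bb)$. Charest--Woodward \cite{CW} found a Lagrangian
torus near $Z$ carrying $n-1$ branes
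\[
 \fE=\{\bL_\zeta \mid \zeta^{n-1}=-1\},
\]
which we recall in Section \ref{local}.

\begin{theorem}[\cite{VWX}; proved in Section \ref{end}]\label{main}
Let $\eps>0$ be rational and sufficiently small, and let $\fG$ be a finite set
of branes supported on $\cL$ that generates
$QH^\bullet(X,\bb+q^{-\eps}p)$. Then:
\begin{enumerate}
\item[(a)] $\pi^{-1}(\fG)\cup\fE$ generates $QH^\bullet(\tX,\tilde\bb)$.
\item[(b)] $\pi^{-1}(\fG)\cup\fE$ split-generates
$\Fuk^\flat_{\tilde\cL}(\tX,\tilde\bb)$, for every rational cleanly
intersecting collection $\tilde\cL$ containing the underlying Lagrangians.
\item[(c)] If Ganatra's theorem \cite{Ga} extends to this setting, so that
generation forces $OC$ and the closed-open map $CO$ to be bijective, then both
maps
\[
 HH_\bullet(\Fuk^\flat_{\tilde\cL}(\tX,\tilde\bb))\to
 QH^\bullet(\tX,\tilde\bb)\to
 HH^\bullet(\Fuk^\flat_{\tilde\cL}(\tX,\tilde\bb))
\]
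are isomorphisms.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (c) carries the same condition in \cite{VWX}.
Abouzaid--Fukaya--Oh--Ohta--Ono \cite{AFOOO} have since proved the required
implication in their de Rham model. We keep the condition because we work, as
\cite{VWX} does, with treed disks.
\end{remark}

\begin{remark}
The argument of \cite{VWX} uses annuli to show that old and new branes have
orthogonal images. It identifies the Floer cohomology of the new branes with
Clifford algebras, using multivalued perturbations and a divisor equation, and
appeals to their Hochschild homology. It then computes the leading matrix of
$OC$ from disks of Maslov indices $2,\dots,2n-2$. None of these steps occurs
below. We do retain their correspondence between disks in $X$ and in $\tX$,
and prove it in Section \ref{blowup}. For closed curves this correspondence is
classical; see Gathmann \cite{Gat}.

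The compatibility of $OC$ with quantum multiplication is due to Ritter--Smith
\cite{RS} and Ganatra \cite{Ga}; see also Biran--Cornea \cite{BC} and Sheridan
\cite{Sh}. Ritter--Smith already obtain generation from one-dimensional
eigenspaces and the non-vanishing of $OC$ on a point class, and Sanda
\cite{Sa} treats a blowup of $\PP^2$ by related formal arguments. That a
blowup splits the spectrum of quantum cohomology into clusters is the theme of
Bayer \cite{Ba} and Iritani \cite{Ir}. Our observation is that for the class
$[Z]$ an area estimate places the whole image of the old branes in one
cluster, whatever their potentials and bounding cochains may be.
\end{remark}

\begin{remark}
We take as given the general theory of Fukaya categories: their construction,
their independence of choices, and Abouzaid's criterion. These are stated as
(F1)--(F3) in Section \ref{found}, and we neither reprove nor simplify them.
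We also take as given the branes $\fE$, which are part of the statement. From
the sections of \cite{VWX} that concern blowups we use only the definitions of
$\fE$ and of the insertion $q^{-\eps}p$.
\end{remark}

The proof also splits the quantum cohomology ring.

\begin{corollary}[proved in Section \ref{end}]\label{ring}
In the situation of Theorem \ref{main}, the ring $QH^\bullet(\tX,\tilde\bb)$
is the product of the open-closed image of $\pi^{-1}(\fG)$ and $n-1$ copies of
the Novikov field. Push-forward maps the first factor bijectively onto the
cohomology of $X$.
\end{corollary}

\subsection{Outline of proof}

Let $\Lambda$ be the universal Novikov field over $\C$ in the variable $q$,
which is algebraically closed. Write $\val$ for its valuation,
$\Lambda_{\ge0}$ for the valuation ring and $\Lambda_{>0}$ for the maximal
ideal. Cohomology has coefficients in $\Lambda$.

\subsubsection{Lifting the old branes}

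The first step relates the two open-closed maps by the push-forward $\pi_*$,
which is the adjoint of $\pi^*$ for the intersection pairings.

\begin{theorem}[proved in Section \ref{change}]\label{lift}
The counts defining $\Fuk_\cL(X,\bb+q^{-\eps}p)$ converge, and this category
is homotopy equivalent to $\Fuk_{\pi^{-1}(\cL)}(\tX,\tilde\bb)$. Under the
equivalence,
\[
 \pi_*\circ OC_{\tX}=OC_X .
\]
\end{theorem}

The branes $\pi^{-1}(\fG)$ are by definition the images of those in $\fG$
under this equivalence.

\subsubsection{The spectrum of the exceptional divisor}

Put
\[
 a=\frac{\eps}{n-1},\qquad
 Q=q^{-a}\,[Z]\star\ :\ QH^\bullet(\tX,\tilde\bb)\to QH^\bullet(\tX,\tilde\bb),
\]
and consider the subspaces
\[
 V_0=OC\big(HH_\bullet(\Fuk^\flat_{\pi^{-1}(\fG)}(\tX,\tilde\bb))\big),\qquad
 V_\zeta=OC\big(HF^\bullet(\bL_\zeta,\bL_\zeta)\big).
\]
Here Floer cocycles are regarded as Hochschild cycles with one tensor factor.

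\begin{theorem}[proved in Sections \ref{old} and \ref{new}]\label{spec}
These subspaces are invariant under $Q$.
\begin{enumerate}
\item[(a)] The eigenvalues of $Q$ on $V_0$ lie in $\Lambda_{>0}$.
\item[(b)] Each $V_\zeta$ is non-zero, and the eigenvalues of $Q$ on it lie in
$\sigma\zeta+\Lambda_{>0}$, for a sign $\sigma$ independent of $\zeta$.
\end{enumerate}
\end{theorem}

The reason is that a disk on the old Lagrangians needs a definite amount of
area to reach $Z$, whereas a disk on the exceptional torus reaches it with
area $a$.

\subsubsection{Counting dimensions}

By Theorem \ref{spec} the sum of $V_0$ and the $V_\zeta$ is direct. By Theorem
\ref{lift} its dimension is at least $\dim H^\bullet(X)+n-1$, which is the
dimension of $H^\bullet(\tX)$.

\section{Fukaya categories and quantum multiplication}

In this section $M$ is any compact rational symplectic manifold, with a
rational collection of Lagrangians and a bulk deformation as in
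\cite[Section 2.3]{VWX}. A \emph{brane} is one of these Lagrangians with a
rank one local system whose holonomies have valuation zero, and a weakly
bounding cochain of positive valuation. In the flat category $\Fuk^\flat$ the
bounding cochains are inserted in all operations, and there are no morphisms
between branes with different potentials. Gradings are taken modulo two.

\subsection{Foundations}\label{found}

We use the following general facts.

\smallskip\noindent
(F1) \emph{Construction.} Let $D$ be a Donaldson hypersurface of large degree
in whose complement the Lagrangians are exact. There are almost complex
structures preserving $D$, as $C^0$-close to a given compatible one as we wish
if the degree is large enough, that are \emph{stabilizing}: non-constant disks
meet $D$, and non-constant spheres meet it in a finite set of at least three
points. One marks the intersections with $D$ and lets the perturbation data
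depend on the marked domain. The data on a non-constant component do not
depend on the moduli of other sphere components, and the data do not depend on
inputs labelled by the strict unit.

For generic data, the moduli spaces of treed disks of index at most one are
regular, and their compactifications contain no sphere components. Evaluation
maps and tangency conditions on non-constant components can be made transverse
to prescribed submanifolds. The composition maps $m_d$ count rigid treed
disks, weighted by $\pm q^{\mathrm{area}}$, holonomies, bulk coefficients and a
symmetry factor. The pairing of $OC$ with a cycle $Y$ is the corresponding
count with an interior output constrained to $Y$.

\smallskip\noindent
(F2) \emph{Independence of choices.} Two choices of hypersurface and data give
categories related by a homotopy equivalence, defined over $\Lambda_{\ge0}$,
that intertwines the maps $OC$. The equivalence counts quilted treed disks for
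interpolating data, marked by both hypersurfaces. In (F1) and here, the
three-point condition serves to exclude sphere bubbles in index at most one.
Spheres that violate it may be allowed if they are excluded from these moduli
spaces by another argument.

\smallskip\noindent
(F3) \emph{Abouzaid's criterion.} If the open-closed image of a set of branes
contains the unit, then these branes split-generate the flat category.

\smallskip
For one Lagrangian, the construction and its invariance are due to
Charest--Woodward \cite[Chapters 4, 5]{CW}, following Cieliebak--Mohnke
\cite{CM}. The criterion is due to Abouzaid \cite{Ab} in the exact case, and is
proved for compact manifolds in \cite{AFOOO}. The treed disk versions of
(F1)--(F3) in the generality stated, including a repair of the interpolation
in (F2), are written out in \cite[Sections 2--4 and Appendix A]{VWX}. Note that
(F1) and (F2) are needed even to state Theorem \ref{main}.

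The data include Hamiltonian terms, whose only purpose is to regularize
constant polygons. We support them near the intersections of the Lagrangians.
By Gromov compactness they can be taken so small, type by type, that they
create no curves in classes excluded by the area estimates below, and we omit
them from the notation.

The valuation of a chain is the least valuation of its coefficients in the
basis of critical points or of their tensor products. Neither $m_d$ nor $OC$
decreases valuations. We compose $OC$ with a projection, defined over $\C$, of
the Morse complex of $M$ onto its cohomology.

\subsection{Multiplication by a divisor}

The following is a case of the module property of \cite{RS,Ga}. We include the
argument for treed disks, since we need the form of the chain map.

Consider a treed disk with a distinguished input and an output. In each disk
on the path from that input to the output, join the two special points of the
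path by a hyperbolic geodesic. Call the union of these geodesics the
\emph{spine}.

\begin{proposition}\label{module}
Let $Z\subset M$ be a closed oriented submanifold of codimension two, disjoint
from the Lagrangians underlying a set of branes. Let $t$ be the count of rigid
treed disks with a distinguished input, a boundary output, and an extra
marking $z$ on the spine that is mapped to $Z$. Then
\[
 T(x_0\otimes\dots\otimes x_d)=\sum_{j\le i}\pm\,
 t(x_{i+1},\dots,x_d,\underline{x_0},x_1,\dots,x_j)
 \otimes x_{j+1}\otimes\dots\otimes x_i,
\]
with the usual Koszul signs, is a chain map of the Hochschild complex of these
branes. For every cycle $\alpha$,
\[
 OC(T\alpha)=[Z]\star OC(\alpha)\quad\text{in } QH^\bullet(M).
\]
\end{proposition}

\begin{proof}
Choose generic data for these domains extending the given data, and
independent of undistinguished inputs labelled by the unit. Since $Z$ misses
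the Lagrangians, $z$ cannot lie on a constant disk or on an edge. In a
one-dimensional moduli space, the ends where a disk bubbles cancel those where
an edge shrinks, as they do for $m_d$.

The remaining ends are broken edges. A piece that breaks off carrying only
bounding cochains contributes a multiple of the strict unit at an
undistinguished input, and hence zero. Otherwise the edge breaks off the path,
or on the path before $z$, or on the path after $z$. These ends give the terms
\[
 t(\dots,m(\dots),\dots,\underline{x_0},\dots),\qquad
 t(\dots,\underline{m(\dots)},\dots),\qquad
 m(\dots,\underline{t(\dots)},\dots).
\]
Thus $t$ is a closed endomorphism of the diagonal bimodule, and $T$ is the
chain map that it induces.

Now replace the boundary output by an interior output $z_0$, so that the spine
ends at $z_0$. When $z$ reaches $z_0$, both points bubble onto a sphere. This
happens in codimension one because the direction of approach is fixed. Extend
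the moduli space across this stratum by inserting a gradient segment of length
$\ell\in[0,\infty]$ at the node, and let $K$ count the rigid points of the
extended space. Its one-dimensional part has four kinds of ends.
\begin{itemize}
\item A boundary edge separating $z$ from $z_0$ breaks. This gives
$OC\circ T$.
\item The length $\ell$ becomes infinite. This gives $[Z]\star OC$.
\item Another boundary edge breaks. This gives $K$ composed with the
Hochschild differential.
\item The output breaks. This gives the Morse differential of $K$.
\end{itemize}
So $K$ is a chain homotopy between the first two maps.
\end{proof}

\subsection{Eigenvalues and valuations}

\begin{lemma}\label{growth}
Let $C$ be a complex and $H$ a finite-dimensional space over $\Lambda$, both
with chosen bases. Let $\phi:C\to H$ be a linear map that does not decrease
valuations. Let $R:C\to C$ be a chain map that raises valuations by at least
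some $\kappa>0$, and $S:H\to H$ a linear map with $\phi R=S\phi$ on cycles.
Then the image $V$ of the cycles is invariant under $S$, and the eigenvalues
of $S$ on $V$ lie in $\Lambda_{>0}$.
\end{lemma}

\begin{proof}
Invariance is clear. Let $\phi(\alpha)\neq0$ be an eigenvector with eigenvalue
$\mu$, where $\alpha$ is a cycle. Then $\mu^j\phi(\alpha)=\phi(R^j\alpha)$, so
\[
 j\val\mu+\val\phi(\alpha)\ \ge\ j\kappa+\val\alpha
 \qquad\text{for all } j\ge1.
\]
Hence $\val\mu\ge\kappa$.
\end{proof}

\section{Treed disks in the blowup}\label{blowup}

In this section we fix the local model and prove Theorem \ref{lift}.

\subsection{The local model}\label{local}

Fix a Donaldson hypersurface $D\subset X$ for $\cL$ with $p\notin D$. Let $U$
be a closed Darboux ball centered at $p$ and disjoint from $\cL$, $\bb$ and
$D$, on which the base almost complex structure is standard. Let $c$ be its
capacity, that is, the area of a complex disk through its center. Let
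$U'\subset U$ be the concentric ball of capacity $c/2$.

For $\eps<c/4$, the complex blowup $\tX$ carries a symplectic form that equals
$\omega$ outside $\pi^{-1}(U')$ and is K\"ahler and $U(n)$-invariant on
$\tU=\pi^{-1}(U)$. Its class is $\pi^*[\omega]-\eps[Z]$. So if $\tu$ has
boundary outside $\tU$ and $u=\pi\circ\tu$, the areas satisfy
\begin{equation}\label{area}
 A(\tu)=A(u)-\eps\,(\tu\cdot Z).
\end{equation}

The shell $U\setminus U'$ does not depend on $\eps$. By the monotonicity lemma
\cite{Si} there is therefore a constant $\delta>0$, independent of $\eps$,
such that
\begin{equation}\label{shell}
 \text{a curve that crosses the shell and has no boundary in it has area at
 least }\delta.
\end{equation}
This holds for all almost complex structures $C^0$-close to the standard one
on the shell. They may depend on the domain, since the proof uses only uniform
tameness and the isoperimetric inequality. We assume from now on that
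$\eps<\min(c/4,\delta)$. In particular $a<\delta$.

\subsubsection{The exceptional torus}

The set $\tU$ is a toric neighborhood of the zero section of $\mathcal O(-1)$,
with moment polytope
\[
 \{x_i\ge0,\ \ \eps\le x_1+\dots+x_n\le c\}.
\]
The point $(a,\dots,a)$ lies at affine distance $a$ from each of the $n+1$
facets corresponding to toric divisors. Its fiber $L_\eps$ lies in
$\pi^{-1}(U')$, since $na\le2\eps<c/2$.

By Cho--Oh \cite{CO}, the group $H_2(\tU,L_\eps)$ is generated by $n+1$
classes of Maslov index two, one for each toric divisor, and here all have
area $a$. The holomorphic disks of Maslov index two lie in these classes and
are regular. Those which meet $Z$ are, up to parametrization, the radial disks
in the fibers of $\mathcal O(-1)$:
\begin{equation}\label{radial}
 u_w(z)=zw,\qquad |z|\le1,\quad w\in L_\eps .
\end{equation}

The branes $\bL_\zeta$ of \cite[Theorem 1.1]{CW}, taken with bulk deformation
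$\tilde\bb$ as in \cite{VWX}, are supported on $L_\eps$. Their local systems
deform the critical points of $y_1+\dots+y_n+y_1\cdots y_n$. We use only the
following two properties.
\begin{enumerate}
\item[(E1)] The holonomy of $\bL_\zeta$ around each coordinate circle is
$\zeta$ modulo $\Lambda_{>0}$.
\item[(E2)] $HF^\bullet(\bL_\zeta,\bL_\zeta)$ has dimension $2^n$.
\end{enumerate}

\subsubsection{Insertions at the point}

We use the definition of the deformation $\bb+q^{-\eps}p$ given in
\cite[Sections 5.3, 5.5]{VWX}. The data are \emph{restricted}: they are
standard on $U$, and do not depend on the markings constrained to $p$. One
counts rigid treed disks without sphere components, with any number $m$ of
distinct extra markings, all mapped to the point $p$ itself. The extra weight
is $q^{-m\eps}/m!$. The hypothesis of Theorem \ref{main} says that the
resulting map $OC_X$ is onto the vector space $H^\bullet(X)$.

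Restricted data lift to $\tX$, with markings on $\pi^{-1}(D)$. A non-constant
disk on $\pi^{-1}(\cL)$, or a sphere not contained in $Z$, projects to a
non-constant curve in $X$. It is therefore stabilized by $\pi^{-1}(D)$, and
only the spheres in $Z$ need attention.

The homology of $X$ is spanned by $[X]$ and by cycles disjoint from $U$. In
the Morse model, one takes a Morse function for which $U$ lies in an open
cell. Throughout this section, an interior output is constrained to one of
these cycles $Y$, or upstairs to $\pi^{-1}(Y)$, which represents $\pi^*[Y]$.

\subsection{Spheres in the exceptional divisor}

The two dimension bounds in the next proof come from \cite[Section 5.4]{VWX}.
We apply them to one bubble tree at a time.

\begin{lemma}\label{nobubble}
Consider treed disks in $\tX$, quilted or not, with boundary on
$\pi^{-1}(\cL)$. Suppose that the data are standard near $Z$, are generic
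elsewhere, and stabilize all curves not contained in $Z$. Then no limit of
disks of index $i\le1$ has a non-constant component in $Z$.
\end{lemma}

\begin{proof}
Given a limit, form the union of the spheres that are mapped into $Z$. Let
$C_1,\dots,C_r$ be those connected components of this union on which the map
is non-constant, and suppose that $r\ge1$. Let $C'$ be the rest of the domain.
Say that $C_j$ has degree $d_j\ge1$ and meets $C'$ in $l_j\ge1$ nodes. No bulk
marking lies on $C_j$. Forget any other markings on it, which does not raise
the index.

The components of $C'$ adjacent to $C_j$ meet $Z$ but are not contained in it,
so they are non-constant. They also leave $\tU$, because disks have boundary
outside $\tU$ and every non-constant sphere in the standard model lies in $Z$.
The data on $C'$ do not depend on the moduli of the $C_j$. So, after the usual
reduction of ghost bubbles in (F1), the maps on $C'$ are regular, and
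evaluation at the nodes is transverse to any given countable family of
submanifolds.

The $l$ nodes on a tree of degree $d$ map to a point of the algebraic set
$W\subset Z^l$ swept out by $\overline{M}_{0,l}(\PP^{n-1},d)$. That moduli
space has complex dimension $n-4+nd+l$ by \cite{FP}, so
\[
 \dim_\C W\le\min\{\,n-4+nd+l,\ (n-1)l\,\}.
\]
The expected complex dimension of such spheres in $\tX$ is $v=n-3+(n-1)d+l$.
We claim that
\begin{equation}\label{ineq}
 \dim_\C W\ \le\ n-4+(n-1)d+2l\ =\ v+l-1.
\end{equation}
If $d\le l$, this follows from the first bound. If $d\ge l$, it follows from
the second, since $n-4+2l\ge0$.

Each node lowers the index by two. Thus the fiber product of the maps on $C'$
with spaces of complex dimensions $v_j$ has expected dimension at most
$i-2\sum l_j$. Replace these spaces by the smooth strata of the sets $W_j$.
Then the map on $C'$ belongs to a manifold of dimension at most
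\[
 i-2\sum_{j=1}^r\,(l_j+v_j-\dim_\C W_j)\ \le\ i-2r\ <\ 0
\]
by \eqref{ineq}. This is a contradiction.
\end{proof}

For generic restricted data, the lifted moduli spaces of index at most one
therefore have the regularity and compactness properties in (F1).

\subsection{Lifting disks}

\begin{proposition}\label{bij}
For generic restricted data, the counts defining $m_d$ and
$\langle OC_X,[Y]\rangle$ with bulk deformation $\bb+q^{-\eps}p$ converge.
They equal the counts defining $m_d$ and $\langle OC_{\tX},\pi^*[Y]\rangle$
for the lifted data.
\end{proposition}

\begin{proof}
Let $u$ be a treed disk in $X$ of index zero, with markings $z_1,\dots,z_m$
mapped to $p$. It is holomorphic and non-constant near $u^{-1}(p)$, so it has
a unique lift $\tu$. The number $m'=\tu\cdot Z$ is the sum of the orders of
vanishing of $u$ at the points of $u^{-1}(p)$, so $m'\ge m$. Each marking
$z_k$ lowers the index by $2(n-1)$, and $c_1(\tX)=\pi^*c_1(X)-(n-1)[Z]$. Hence
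\[
 \ind\tu=-2(n-1)(m'-m).
\]
Regularity upstairs forces $m'=m$. So $\tu$ is rigid, and the $z_k$ are
exactly its intersections with $Z$.

Conversely, a rigid $\tu$ meets $Z$ transversely and away from its special
points, since either failure has codimension two. It therefore arises from
exactly $m!$ marked disks, where $m=\tu\cdot Z$. By \eqref{area}, their
weights $q^{A(u)-m\eps}/m!$ add up to $q^{A(\tu)}$. The holonomies and all
other markings are unchanged.

To compare signs, choose coordinates near $z_k$ in which $\pi(s,w)=(s,sw)$ and
$\tu(z)=(z,w(z))$. Then
\[
 d\pi(\xi,\eta)=(\xi,\ \xi w+z\eta).
\]
So $d\pi$ identifies local holomorphic sections of $\tu^*T\tX$ with those of
$u^*TX$ whose value at $z_k$ is tangent to $u$. These are the deformations of
$u$ that preserve the constraint after a motion of $z_k$. Thus the two
linearized problems have the same kernel and cokernel. The orientations
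defined by the spin structures agree, because the bundles differ by a complex
linear modification at interior points.

Finally, Lelong's inequality in the ball $U$ gives $A(u)\ge mc$, so that
$A(\tu)\ge(1-\eps/c)A(u)$. A bound on the exponent $A(\tu)$ therefore bounds
both $m$ and the number of markings on $D$. Convergence now follows from
compactness upstairs.
\end{proof}

\subsection{Changing the hypersurface}\label{change}

\begin{proof}[Proof of Theorem \ref{lift}]
By Proposition \ref{bij}, it remains to pass from the lifted data to
stabilizing data on $\tX$. By (F2) it is enough to do so without meeting
unstabilized spheres in index at most one.

Choose a Donaldson hypersurface $\tilde D\subset\tX$ for $\pi^{-1}(\cL)$ that
is transverse to $\pi^{-1}(D)$ and holomorphic near $Z$. The last condition is
obtained as follows. Donaldson's sections \cite{Do} are linear combinations of
peak sections. A neighborhood of $Z$ is isomorphic, as a K\"ahler manifold, to
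an open subset of a projective toric manifold. So the peak sections centered
near $Z$ can be taken to be holomorphic ones, as in the K\"ahler case of
\cite{Do}, cut off away from $Z$. The other peak sections vanish near $Z$. The
modifications that make the zero set avoid the Lagrangians \cite{AGM} and
cross $\pi^{-1}(D)$ transversely \cite[Section 8]{CM} take place outside
$\tU$.

We can now interpolate between $\pi^{-1}(D)$ and $\tilde D$ through data that
are standard near $Z$, and Lemma \ref{nobubble} applies throughout. Next keep
$\tilde D$ fixed and deform the almost complex structure to a generic one.
Failure to be stabilizing has codimension at least two
\cite[Section 8]{CM}, so we may assume that it occurs only at the start of
the path. Unstabilized spheres can then appear only on broken-off pieces that
carry the initial data, and Lemma \ref{nobubble} excludes them again.

The resulting equivalence identifies $\langle OC_X,[Y]\rangle$ with
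$\langle OC_{\tX},\pi^*[Y]\rangle$ for all $Y$, which is the asserted formula.
\end{proof}

\begin{remark}
The compatibility is stated in \cite{VWX} as $OC_{\tX}=\pi^*\circ OC_X$. That
form is too strong: $V_0$ is invariant under $[Z]\star$, while
$\pi^*H^\bullet(X)$ contains $1$ but not $[Z]$. What is needed, there and
here, is the inequality of ranks, and this follows from Theorem \ref{lift}.
\end{remark}

\section{Proof of the main theorem}

By (F2), we may compute the spaces $V_0$ and $V_\zeta$ with any stabilizing
data for $\pi^{-1}(\cL)\cup\{L_\eps\}$. We take generic data that are
$C^0$-close to the complex structure on $\tU$. From now on $Z$ serves only as
a cycle. It misses all these Lagrangians, so Proposition \ref{module} supplies
a chain map $T$ such that
\begin{equation}\label{intertwine}
 OC\circ(q^{-a}T)=Q\circ OC\qquad\text{on cycles.}
\end{equation}

\subsection{The image of the old branes}\label{old}

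\begin{proof}[Proof of Theorem \ref{spec}(a)]
A treed disk with boundary on $\pi^{-1}(\cL)$ that passes through $Z$ crosses
the shell, so it has area at least $\delta$ by \eqref{shell}. Holonomies, bulk
coefficients and bounding cochains have non-negative valuation. Hence
$R=q^{-a}T$ raises valuations by at least $\delta-a>0$ on the whole Hochschild
complex of $\pi^{-1}(\fG)$. By \eqref{intertwine}, Lemma \ref{growth} applies
with $\phi=OC$ and $S=Q$.
\end{proof}

\subsection{The image of a new brane}\label{new}

Let $C=CF^\bullet(\bL_\zeta,\bL_\zeta)$. This is a finite-dimensional
subcomplex of the Hochschild complex, and $T$ preserves it. Let
$(\bar C,\bar m_1)$ be the reduction modulo $\Lambda_{>0}$ of the lattice of
chains of non-negative valuation. It consists of the Morse complex of $L_\eps$
and the two extra generators used for strict unitality, and its cohomology is
$H^\bullet(L_\eps;\C)$.

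\begin{lemma}\label{leading}
The map $q^{-a}T$ does not decrease valuations on $C$. Its reduction acts on
the cohomology of $\bar C$ as multiplication by $\sigma\zeta$, for a sign
$\sigma$ independent of $\zeta$.
\end{lemma}

\begin{proof}
A configuration counted by $T$ joins $L_\eps$ to $Z$, so it has positive area.
If it leaves $\tU$, its area is at least $\delta>a$ by \eqref{shell}.
Otherwise its area is a positive multiple of $a$, and it has no bulk
insertions. This proves the first claim.

Bounding cochains have positive valuation, so they do not contribute to the
reduction. On the Morse complex, the reduction therefore counts single disks
$u$ of area $a$ with $u(0)\in Z$, whose boundary points $u(1)$ and $u(-1)$ lie
on the incoming and outgoing gradient lines. Deform the data to the standard
complex structure. No disk can bubble, since $a$ is the least positive area.
No sphere can bubble, since spheres of area at most $a$ stay near $Z$ and miss
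$L_\eps$. So the induced map on cohomology can be computed from the radial
disks \eqref{radial}.

These disks are parametrized by $w\in L_\eps$, with $u_w(1)=w$ and
$u_w(-1)=-w$. The map $w\mapsto-w$ is isotopic to the identity of the torus.
The count thus induces the identity on cohomology, multiplied by an
orientation sign and by the holonomy around $\partial u_w$. The sign does not
depend on the local system. By (E1), the holonomy reduces to $\zeta^n=-\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spec}(b)]
A chain map over a field that vanishes on cohomology is null-homotopic. So by
Lemma \ref{leading}, the reduction of $q^{-a}T-\sigma\zeta$ has the form
$\bar m_1h+h\bar m_1$. Regard $h$ as an endomorphism of $C$ with constant
coefficients, and put
\[
 R=q^{-a}T-\sigma\zeta-(m_1h+hm_1).
\]
This is a chain map whose finitely many matrix entries lie in $\Lambda_{>0}$.
By \eqref{intertwine} we have $OC\circ R=(Q-\sigma\zeta)\circ OC$ on cocycles.
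Lemma \ref{growth} now shows that $V_\zeta$ is invariant and locates the
eigenvalues.

It remains to see that $V_\zeta\neq0$. By (E2), the complexes $C$ and $\bar C$
have cohomology of the same dimension, so $m_1$ and $\bar m_1$ have the same
rank. The kernel of $m_1$ in the lattice is a direct summand, because
$\Lambda_{\ge0}$ is a valuation ring. Its reduction therefore has the
dimension of $\ker\bar m_1$, and so equals $\ker\bar m_1$. In particular, the
point class of $L_\eps$ lifts to a cocycle $x\in C$. Modulo $\Lambda_{>0}$,
only constant disks contribute to $OC(x)$, and they give the point class of
$\tX$. Hence $OC(x)\neq0$.
\end{proof}

\subsection{Generation}\label{end}

\begin{proof}[Proof of Theorem \ref{main}]
By hypothesis and Theorem \ref{lift}, the map $\pi_*:V_0\to H^\bullet(X)$ is
onto. By Theorem \ref{spec}, the $n$ subspaces $V_0$ and $V_\zeta$ are
invariant under $Q$, and their spectra lie in the $n$ distinct residue classes
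$0$ and $\sigma\zeta$. Their sum is therefore direct, and
\begin{equation}\label{count}
 \dim\Big(V_0\oplus\bigoplus_\zeta V_\zeta\Big)\ \ge\
 \dim H^\bullet(X)+(n-1)\ =\ \dim H^\bullet(\tX).
\end{equation}
This sum lies in the open-closed image of $\pi^{-1}(\fG)\cup\fE$, which proves
(a).

By (F2), the image is the same when it is computed with data for a larger
collection $\tilde\cL$. It contains the unit, so (F3) gives (b). Part (c)
follows from (a) and the hypothesis made in (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{ring}]
Equality holds in \eqref{count}. So $\pi_*$ is bijective on $V_0$, and each
$V_\zeta$ is a line. The summands have disjoint spectra and span the whole
space, so each is a sum of generalized eigenspaces of the central element
$[Z]$. Each is therefore an ideal, and the decomposition is a product of
unital rings. A one-dimensional factor is isomorphic to $\Lambda$.
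\end{proof}

\end{document}
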